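\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kbar}{\overline{K}}
\numberwithin{equation}{section}

\title{Gonality of complete intersection curves via a generic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hotchkiss, Lau, and Ullery that the maps of degree less than $\deg C$ from a smooth complete intersection curve $C$ to projective space are linear projections. By working on a surface defined over a function field, we avoid Noether--Lefschetz theory altogether. The proof applies whenever all the equations of $C$ have degree at least four, and so removes the hypothesis that the two smallest degrees differ.
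\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} $\gon(C)$ of a smooth projective curve $C$ is the least degree of a nonconstant map $C\to\PP^1$. When $C$ is a nondegenerate curve in $\PP^n$, projection from an $(n-2)$-plane $\Lambda$ gives such a map, of degree $\deg C-\length(C\cap\Lambda)$. One would like to know when these projections account for all maps of low degree.

The model is Noether's theorem: on a smooth plane curve of degree $d\geq 3$, the maps of least degree are the projections from points of the curve. Linear series of low degree on complete intersections in $\PP^3$ were investigated by Ciliberto and Lazarsfeld \cite{CL} and by Basili \cite{Bas}, and the gonality of general ACM space curves was found by Hartshorne and Schlesinger \cite{HS}. For a smooth complete intersection curve in $\PP^n$ with equations of degrees $2\leq a_1\leq\dots\leq a_{n-1}$, Lazarsfeld \cite[Exercise 4.12]{Laz} proved that
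\[
\gon(C)\geq(a_1-1)a_2\cdots a_{n-1}.
\]
Hotchkiss, Lau, and Ullery \cite[Theorem 1.2]{HLU} then identified the maps themselves. They proved the following theorem under the additional assumption $a_1<a_2$.

\begin{thm}\label{main}
Suppose that $C\subset\PP^n$ is a smooth complete intersection curve whose equations have degrees
\[
4\leq a_1\leq a_2\leq\dots\leq a_{n-1}.
\]
Let $f\colon C\to\PP^r$ be a nonconstant morphism with $\deg f^*\OO_{\PP^r}(1)<\deg C$. Then there are linear forms $\ell_0,\dots,\ell_r$ on $\PP^n$ such that $f=[\ell_0:\dots:\ell_r]$ away from finitely many points. If $f(C)$ spans $\PP^r$, then $r<n$ and $f$ is the projection from an $(n-r-1)$-plane. Consequently
\[
\gon(C)=\deg C-\gamma,
\]
where $\gamma$ is the largest length of the intersection of $C$ with an $(n-2)$-plane.
\end{thm}

\begin{rem}
Two conventions are implicit in the statement in \cite{HLU}. The curve is smooth: this is used in the proof there, and the formula for the gonality fails for a rational plane quartic with three nodes. Also, $f(C)$ must span $\PP^r$ if the center of projection is to have dimension exactly $n-r-1$.
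\end{rem}

The natural approach, going back to Reider \cite{Rei} and Lazarsfeld, is to put $C$ on a surface, attach a rank two bundle to a pencil on $C$, and apply Bogomolov's instability theorem. The difficulty is that the destabilizing line bundle need not be a power of $\OO(1)$. For his bound, Lazarsfeld deals with this by blowing up a complete intersection threefold along $C$, and using the Lefschetz theorem together with Miyaoka's extension of Bogomolov's theorem. In \cite{HLU} it is dealt with by a Noether--Lefschetz theorem for surfaces containing $C$. The proof of that theorem combines the degeneration and monodromy arguments of Griffiths--Harris \cite{GH} and Lopez \cite{Lop} with a study of Picard groups of singular surfaces.

Our observation is that the destabilizing line bundle is unique, and is therefore defined over the ground field. So it is enough to find a surface through $C$ whose Picard group is generated by $\OO(1)$ over \emph{some} extension $K$ of $\CC$, no matter what happens over $\Kbar$. Such a surface can be written down explicitly, and its Picard group is computed by solving linear equations. As a second simplification, we extract from the bundle a section of $\OO_C(1)\otimes f^*\OO_{\PP^r}(-1)$. This produces the linear forms for all $r$ at once, in place of the Cayley--Bacharach construction and the analysis of the hyperplanes spanned by fibers in \cite[\S\S2, 4]{HLU}.

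The individual tools are known. The bundle and the Chern class estimate are Lazarsfeld's; see \cite[Exercise 4.12]{Laz}, \cite[\S6]{HS}, and \cite[Lemma 4.4]{HLU}. Computing the Picard group of a generic fiber from the total space is familiar from work on Franchetta's conjecture; see \cite[Lemma 1]{Woo} and \cite[Proposition 5.17]{Tan} for base point free systems. What is new here is the use of such a fiber, together with descent, in place of a Lefschetz theorem.

We construct the surface in Section \ref{sec:surface} and finish the proof in Section \ref{sec:proof}. Apart from textbook facts, the only result quoted is Bogomolov's theorem for surfaces, which is also used in \cite{HLU}. Section \ref{sec:direct}, which can be skipped, shows how to do without that as well.

Throughout, $C$ is defined over $\CC$. A field written as a subscript denotes base change, and $H$ denotes the hyperplane class. Lengths and intersection numbers on a $K$-scheme are measured over $K$.

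\section{A generic surface containing the curve}\label{sec:surface}

Let $F_1,\dots,F_{n-1}\in\CC[x_0,\dots,x_n]$ be the equations of $C$, with $\deg F_i=a_i$, and write $a=a_1$. Let $T$ be the complex affine space with coordinates $t_{ij}$, where $2\leq i\leq n-1$ and $0\leq j\leq n$, and let $K$ be its function field. Define $S\subset\PP^n_K$ by the equations
\begin{equation}\label{eq:S}
F_i=F_1\cdot\sum_{j=0}^n t_{ij}\,x_j^{a_i-a},\qquad 2\leq i\leq n-1.
\end{equation}
(When $n=2$, this means $K=\CC$ and $S=\PP^2$.)

\begin{lem}\label{lem:surface}
The scheme $S$ is a smooth complete intersection surface over $K$, the curve $C_K$ belongs to $|\OO_S(a)|$, and $\Pic(S)=\ZZ\cdot[\OO_S(1)]$.
\end{lem}

\begin{proof}
Together with $F_1=0$, the equations \eqref{eq:S} define the smooth curve $C_K$. By the Jacobian criterion, $S$ is smooth of dimension two along $C_K$, and $C_K$ is the divisor of $F_1$ on $S$.

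Let $U=\{F_1\neq0\}\subset\PP^n_\CC$, and let $Y\subset U\times T$ be defined by \eqref{eq:S}. Over the open set $U_j=U\cap\{x_j\neq 0\}$, the $i$-th equation can be solved for $t_{ij}$, so that
\[
Y|_{U_j}\cong U_j\times\mathbb{A}^{n(n-2)}.
\]
Hence $Y$ is smooth and irreducible, of dimension $\dim T+2$. Now $S\setminus C_K$ is the generic fiber of $Y\to T$, so it is regular of dimension two, and thus smooth because $K$ has characteristic zero. This proves the first two assertions.

For the third, consider the pullback maps
\[
\Pic(\PP^n_\CC)\longrightarrow\Pic(U)\longrightarrow\Pic(Y)\longrightarrow\Pic(S\setminus C_K).
\]
All four schemes are regular, so these are groups of Weil divisor classes. The first and last maps are surjective, as one sees by taking closures of prime divisors. The middle one is surjective because $Y\to U$ is Zariski locally a product with affine space \cite[Proposition 1.9]{Ful}. Since $C_K$ is a prime divisor, $\Pic(S)$ is therefore generated by $\OO_S(1)$ and $\OO_S(C_K)=\OO_S(a)$.
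\end{proof}

Being a complete intersection, $S$ is geometrically connected; in particular $H^0(S,\OO_S)=K$.

\begin{rem}
The lemma does not use $a\geq4$, and it makes no claim about $\Pic(S_{\Kbar})$, which is the group that a Noether--Lefschetz theorem computes. For example, if $C$ is the intersection of two quadrics in $\PP^3$, then $S$ is a quadric surface whose two rulings are exchanged by $\Gal(\Kbar/K)$.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We first show that Bogomolov's theorem holds on $S$ without enlarging $K$, and then apply it to the bundle determined by a pencil on $C$. Here is the statement that we use.

\begin{thm}[{Bogomolov \cite{Bog}; see also \cite[Theorem 3.1]{ALS}}]\label{thm:bog}
On a smooth complex projective surface, every rank two bundle $\E$ with $c_1(\E)^2>4c_2(\E)$ fits into an exact sequence
\[
0\to L\to\E\to M\otimes\mathcal I_Z\to0,
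\]
where $Z$ is finite or empty, and $L$, $M$ are line bundles with $L\cdot D>M\cdot D$ for every ample divisor $D$.
\end{thm}

\begin{lem}\label{lem:unstable}
Let $\E$ be a rank two bundle on $S$ with $\det\E=\OO_S(-a)$ and $c_1(\E)^2>4c_2(\E)$. Then, for some integer $k<a/2$, the bundle $\E(k)$ has a section whose zero scheme is finite or empty.
\end{lem}

\begin{proof}
As a field, $\Kbar$ is isomorphic to $\CC$, so Theorem \ref{thm:bog} gives a sequence
\[
0\to L\to\E_{\Kbar}\to M\otimes\mathcal I_Z\to0
\]
on $S_{\Kbar}$. Let $L'\subset\E_{\Kbar}$ be a conjugate of $L$ under $\Gal(\Kbar/K)$. Then $L'\cdot H=L\cdot H>M\cdot H$, so the map $L'\to M$ is zero and $L'\subset L$. Thus the subsheaf $L$ is Galois stable, and descends to an invertible subsheaf of $\E$. By Lemma \ref{lem:surface}, this subsheaf is isomorphic to $\OO_S(-k)$ for some $k$. The resulting section of $\E(k)$ vanishes, over $\Kbar$, only along $Z$. Finally, $L\cdot H>M\cdot H$ says that $-k>k-a$.
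\end{proof}

\begin{prop}\label{prop:key}
Let $C$ be as in Theorem \ref{main}, and let $A$ be a globally generated line bundle on $C$ with $0<\deg A<\deg C$. Then $H^0(C,\OO_C(1)\otimes A^{-1})\neq0$.
\end{prop}

\begin{proof}
Choose $s_0,s_1\in H^0(C,A)$ with no common zero. They are linearly independent, since $\deg A>0$. Define $\E$ on $S$ by
\[
0\longrightarrow\E\longrightarrow\OO_S^{\oplus2}\xrightarrow{(s_0,\,s_1)}A_K\longrightarrow0 .
\]
Near a point of $C_K$ where $s_0\neq0$, the sheaf $\E$ is free with basis $(z,0)$, $(-w,1)$, where $z$ is a local equation of $C_K$ and $w$ lifts $s_1/s_0$. There is a symmetric description where $s_1\neq0$. So $\E$ is a rank two bundle with $\det\E=\OO_S(-a)$, and the first coordinate $\E\to\OO_S$ is a section of $\E^\vee$ whose zero scheme is the divisor of $s_1$ on $C_K$. Hence $c_2(\E)=\deg A$. As $\deg C=aH^2$ and $a\geq4$, we get
\[
c_1(\E)^2-4c_2(\E)=a\deg C-4\deg A>0.
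\]

Take $k<a/2$ and a section of $\E(k)$ as in Lemma \ref{lem:unstable}. This section is a nonzero pair $g_0,g_1\in H^0(S,\OO_S(k))$ with
\begin{equation}\label{eq:relation}
g_0s_0+g_1s_1=0\quad\text{on }C_K.
\end{equation}
Since $s_0,s_1$ remain independent over $K$, we have $k\geq1$. The length of the zero scheme of the section is
\[
0\leq c_2(\E(k))=\deg A-k(a-k)H^2<\bigl(a-k(a-k)\bigr)H^2.
\]
Thus $k(a-k)<a$. Since $a-k>a/2$, this forces $k=1$.

Because $s_0$ and $s_1$ have no common zero, \eqref{eq:relation} shows that $g_1/s_0=-g_0/s_1$ is a regular section of $\OO_{C_K}(1)\otimes A_K^{-1}$. It is not zero, for otherwise $g_0$ and $g_1$ would both vanish on $C_K$, whereas $H^0(S,\OO_S(1-a))=0$. Therefore
\[
H^0(C,\OO_C(1)\otimes A^{-1})\otimes_\CC K=H^0(C_K,\OO_{C_K}(1)\otimes A_K^{-1})\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A=f^*\OO_{\PP^r}(1)$, and write $f=[u_0:\dots:u_r]$ with $u_i\in H^0(C,A)$. Proposition \ref{prop:key} provides a nonzero section $\sigma$ of $\OO_C(1)\otimes A^{-1}$. Complete intersection curves are linearly normal \cite[Exercise III.5.5]{Har}, so each $\sigma u_i$ is the restriction of a linear form $\ell_i$. Away from the zeros of $\sigma$ we then have $f=[\ell_0:\dots:\ell_r]$.

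If $f(C)$ spans $\PP^r$, then the $u_i$ are linearly independent, and hence so are the $\ell_i$. They have a common zero, because $\sigma$ has $\deg C-\deg A>0$ zeros. So $r<n$, and $f$ is the projection from the $(n-r-1)$-plane $\ell_0=\dots=\ell_r=0$.

Finally, $C$ lies in no hyperplane, so the least degree of a projection from an $(n-2)$-plane is $\deg C-\gamma$. As $\gamma\geq1$, we have $\gon(C)<\deg C$. A map of degree $\gon(C)$ is therefore such a projection, and $\gon(C)=\deg C-\gamma$.
\end{proof}

\begin{rem}
Let $X\subset\PP^n$ be a smooth nondegenerate complete intersection of dimension $m\geq2$ with $\Pic(X)=\ZZ\cdot[\OO_X(1)]$. Suppose that the smooth curve $C$ is cut out on $X$ by $m-1$ forms of degree at least four. Using these forms in \eqref{eq:S} to define $S\subset X_K$, and replacing $\PP^n$ by $X$ in the proof of Lemma \ref{lem:surface}, we obtain the conclusion of Theorem \ref{main} for $C$ in the same way. For $m\geq3$ the condition on $\Pic(X)$ holds by the Lefschetz hyperplane theorem, so this includes the variant in \cite[Remark 1.3]{HLU}.
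\end{rem}

\section{A direct proof of instability}\label{sec:direct}

The proof of Theorem \ref{main} is complete. For the reader who prefers not to quote Bogomolov's theorem, we derive Lemma \ref{lem:unstable} from Riemann--Roch and Serre duality. This is the discriminant argument presented by Abo, Lazarsfeld, and Smith \cite[\S3]{ALS}. It works directly over $K$, so descent is not needed either.

\begin{proof}[Second proof of Lemma \ref{lem:unstable}]
Set $\Delta=c_1(\E)^2-4c_2(\E)>0$ and $V_m=(\Sym^{2m}\E)(ma)$, and write $\omega_S=\OO_S(\kappa)$. The bundle $V_m$ is self-dual. If $\alpha,\beta$ are the Chern roots of $\E$, those of $V_m$ are $i(\alpha-\beta)$ for $-m\leq i\leq m$. Serre duality and Riemann--Roch give
\[
h^0(V_m)+h^0(V_m(\kappa))\geq\chi(V_m)=(2m+1)\chi(\OO_S)+\Delta\sum_{i=1}^m i^2.
\]
On a smooth hyperplane section $B$ of $S$, the bundle $\E|_B$ is an extension of line bundles. For fixed $j$, therefore, $V_m(j)|_B$ is filtered by $2m+1$ line bundles of degree $O(m)$, and
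\[
0\leq h^0(V_m(j))-h^0(V_m(j-1))\leq h^0(V_m(j)|_B)=O(m^2).
\]
It follows that $h^0(V_m(-1))\geq\Delta m^3/6-O(m^2)$, which is positive for large $m$.

By Lemma \ref{lem:surface}, every effective divisor on $\PP(\E)=\Proj\Sym\E$ is defined by a section of $(\Sym^q\E)(k)$ for some $q\geq0$ and $k\in\ZZ$. The number $2k-qa$ is additive in the divisor, and equals $-2$ for the divisor of a nonzero section of $V_m(-1)$. Some prime component $D$ of that divisor thus has $2k-qa<0$. For this component $q\geq1$, since $\OO_S(k)$ has no sections when $k<0$.

Over the generic point of $S$, the equation of $D$ is an irreducible binary form of degree $q$, which has distinct roots because the characteristic is zero. If $q\geq2$, its discriminant is consequently a nonzero section of
\[
(\det\E)^{\otimes q(q-1)}\otimes\OO_S\bigl((2q-2)k\bigr)=\OO_S\bigl((q-1)(2k-qa)\bigr),
\]
which is impossible. So $q=1$, and $D$ is defined by a section of $\E(k)$ with $2k<a$. Since $D$ is prime, this section does not vanish along any curve in $S$.
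\end{proof}

\end{document}
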